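\documentclass{amsart}
\usepackage{amsfonts, amsmath, amssymb}

\def\R{{\mathbb R}}
\def\g{\mathfrak g}
\def\intinf{{\textstyle \int}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\MC}{MC}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{\it Remark}
\newtheorem{example}[theorem]{\it Example}

\begin{document}

\title{Integrating $L_\infty$-algebras in one chart}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

\subsection{$L_\infty$-algebras and the Maurer-Cartan equation}

An $L_\infty$-algebra is a Lie algebra up to coherent homotopy. It consists of real vector spaces $L_0,L_1,\ldots$, which we always take to be finite dimensional, and of $k$-ary brackets $\ell_k$ of degree $k-2$ on their sum $L$, one for each $k\ge1$.

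We shall work in coordinates. Choose a basis of each $L_{n-1}^*$, give its elements degree $n$, and call the resulting variables $\xi^a$. They freely generate a graded commutative algebra, the Chevalley-Eilenberg algebra $C^*(L)$. The brackets are the Taylor coefficients of polynomials $Q^a(\xi)$ of degree $|\xi^a|+1$. Here and below, ``degree'' refers to the grading and not to the number of factors. Writing $\partial_b$ for the left derivative with respect to $\xi^b$, the axioms say that the derivation $\sum_b Q^b\partial_b$ is a differential:
\begin{equation}\label{QQ}
\sum_b Q^b\,\partial_bQ^a=0\qquad\text{for all }a.
\end{equation}
A homomorphism of differential graded algebras from $C^*(L)$ to a de Rham algebra is then a tuple $A=(A^a)$ of forms of degrees $|\xi^a|$ that solves the Maurer-Cartan equation
\begin{equation}\label{mc}
dA=Q(A).
\end{equation}

A {\em strict morphism} $f:L\to L'$ is a linear map that preserves degrees and brackets. It acts linearly on tuples of forms, and satisfies $fQ(A)=Q'(fA)$. Our main examples come from the Postnikov quotients
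\[
\tau_{\le n}L:=L\big/\big(\ell_1(L_{n+1})\oplus L_{>n}\big),\qquad
\tau_{<n}L:=L\big/\big(\ker(\ell_1|_{L_n})\oplus L_{>n}\big).
\]
The denominators are ideals, because $\ell_1^2=0$, because $\ell_1$ commutes with $\ell_2(x,-)$ for $x\in L_0$, and because every other way of bracketing an element raises its degree. These ideals are nested, so we have surjective strict morphisms $\tau_{<n+1}L\to\tau_{\le n}L\to\tau_{<n}L$, ending with $\tau_{<0}L=0$.

\subsection{Henriques' theorem}

Let $r\ge 1$ be an integer, and let $\Omega^*(\Delta^m)$ be the Banach algebra of those $C^r$ forms on the $m$-simplex whose differential is again $C^r$. Following Sullivan \cite{Sul77}, Hinich \cite{Hin97} and Getzler \cite{Get09}, Henriques \cite{Hen08} integrates $L$ to the simplicial object
\[
\big(\intinf L\big)_m:=Hom_{DGA}\big(C^*(L),\Omega^*(\Delta^m)\big).
\]

By (\ref{mc}), this is a subset of a Banach space. A map into a subset of a Banach space is called smooth if it is smooth as a map into the ambient space. This makes the subset into a sheaf on the category of Banach manifolds and, as in \cite{Hen08}, we say that it {\em is a manifold} if that sheaf is representable. For instance, a closed linear subspace is a manifold, and so is its preimage under a diffeomorphism of the ambient space.

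\begin{definition}
Let $\Lambda[m,j]$ denote the $j$th horn of the simplicial $m$-simplex. A map $X\to Y$ of simplicial Banach manifolds with $X_0=Y_0=*$ is a Kan fibration if, for all $m\ge1$ and $0\le j\le m$, the target of
\begin{equation}\label{horn}
X_m\longrightarrow Hom(\Lambda[m,j],X)\times_{Hom(\Lambda[m,j],Y)}Y_m
\end{equation}
is a manifold and the map is a surjective submersion. If this holds with $Y=*$, we say that $X$ is Kan.
\end{definition}

The purpose of this note is to give a short proof of the main theorem of \cite{Hen08}.

\begin{theorem}[{\cite[Theorem 5.10]{Hen08}}]\label{main}
For every $L_\infty$-algebra $L$, the spaces $(\intinf L)_m$ are Banach manifolds, the simplicial manifold $\intinf L$ is Kan, and each arrow of the tower
\[
\cdots\to\intinf\tau_{\le1}L\to\intinf\tau_{<1}L\to\intinf\tau_{\le0}L\to *
\]
is a Kan fibration.
\end{theorem}

This theorem is the starting point for the results on homotopy groups and truncations in \cite[Theorems 6.4 and 7.5]{Hen08}, which we do not revisit, and for the version of Lie's third theorem due to Rogers and Wolfson \cite{RW24}.

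\subsection{Earlier proofs}

Henriques argues by induction on the Postnikov tower. He integrates the Lie algebra $H_0(L)$ to a Lie group $G$, fills horns in $G$ with the help of a tubular neighborhood, and untwists each later stage by a $G$-valued gauge transformation. A second induction, over collapsible complexes, shows that the targets of (\ref{horn}) are manifolds. Rogers and Zhu \cite{RZ20} extend this method to a class of morphisms that they call quasi-split fibrations.

For nilpotent $L_\infty$-algebras and polynomial forms, Getzler \cite[Section 4]{Get09} parametrizes the solutions of (\ref{mc}) by linear data, using the homotopy operator $h$ of the Poincar\'e lemma centered at a vertex. He deduces that surjective morphisms induce fibrations of simplicial sets \cite[Proposition 4.7]{Get09}. Nilpotence is what makes his iteration terminate.

The work closest to ours is that of \v Severa and \v Sira\v n \cite{SS20}, who obtain the manifold structures and the Kan condition in the more general setting of $L_\infty$-algebroids. Their tool is the map
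\[
\kappa(A)=A-hQ(A),
\]
modeled on one of Kuranishi \cite{Kur62}. They show that $A$ solves (\ref{mc}) exactly when $\kappa(A)$ is closed, by means of a homotopy lemma on cylinders \cite[Proposition 3.1, Theorem 4.1]{SS20}. They then show that $\kappa$ is an open embedding \cite[Propositions 4.1 and 4.2]{SS20}. Its inverse is read off from the unstable manifold of a hyperbolic vector field, and is smooth by a theorem of Robbin on the dependence of unstable manifolds on parameters.

\subsection{A global chart}

We use the same map $\kappa$, and the same plan of reducing to a linear problem. Our contribution is an elementary inversion of $\kappa$ on the whole Banach space of forms. Writing $A=B+U$, the equation $\kappa(A)=B$ reads $U=hQ(B+U)$. The operator $h$ kills every product of forms in its own image, so this is equivalent to
\[
U=h\big(Q(B+U)-Q(U)\big).
\]
For degree reasons, the new equation is a triangular system of {\em linear} Volterra equations, and a geometric series solves it for every $B$ (Proposition \ref{diffeo}). This argument makes no use of (\ref{QQ}). Applied to a system with twice as many variables, it also takes the place of the homotopy lemma (Proposition \ref{flat}).

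The outcome is that, for any surjective strict morphism, $\kappa$ turns (\ref{horn}) into a split surjection of Banach spaces (Theorem \ref{linear}). All the assertions of Theorem \ref{main} follow at once. The proof needs no Lie group, no invariant manifold theory and no inverse function theorem, and its only estimate is Lemma \ref{volterra}. It does need the variables to have positive degree, so it does not cover algebroids.

Some further ingredients are borrowed. Solving for one form degree at a time appears, for an equation on cylinders, in the proof of \cite[Theorem 3.1]{SS20}. Deducing flatness from the Bianchi identity and a uniqueness statement goes back to Kuranishi, and is used in \cite{Get09}. The extension formula (\ref{ext}) is the one in \cite[Lemma 5.9]{Hen08}. No result from these papers is assumed below.

\section{Forms on simplices and horns}

In this section, we recall the operator $h$ and prove the estimate. Fix $m\ge1$ and $0\le j\le m$. Placing the $j$th vertex at the origin, we identify the $m$-simplex and its $j$th horn with
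\[
\Delta:=\Big\{x\in\R^m\,\Big|\,x_i\ge0,\ \sum x_i\le1\Big\},\qquad
\Lambda:=\bigcup_{i=1}^m\big(\Delta\cap\{x_i=0\}\big).
\]
The letter $S$ will stand for either of them. A $C^s$ form on $\Lambda$ is a family of $C^s$ forms on the facets $\Delta\cap\{x_i=0\}$ whose pullbacks to the pairwise intersections agree. For each integer $s\ge0$, the $C^s$ forms on $S$ are a Banach space, on which the wedge product is bounded. As norm, we take the supremum of all derivatives of order $\le s$ of all coefficients.

Let $\rho_t(x):=tx$ for $0\le t\le1$, and let $\iota$ be contraction with the vector field $\sum x_i\,\partial/\partial x_i$. Both the dilations and the vector field preserve every face through the origin. Hence $\rho_t^*$ and $\iota$ act on $C^s$ forms on $S$, and they commute with each other and with restriction from $\Delta$ to $\Lambda$. The operator $\iota$ is a bounded odd derivation with $\iota^2=0$. The path $t\mapsto\rho_t^*\omega$ is continuous, and
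\begin{equation}\label{scale}
\|\rho_t^*\omega\|\le t^n\|\omega\|\qquad\text{if $\omega$ is an $n$-form.}
\end{equation}
So the formula
\[
h\omega:=\int_0^1\iota\rho_t^*\omega\,\frac{dt}t
\]
defines a bounded operator on $C^s$ forms of positive degree, which also commutes with restriction. It is immediate from the formula that
\begin{equation}\label{side}
\iota h=0,\qquad\text{and}\qquad h\omega=0\ \text{ whenever }\ \iota\omega=0.
\end{equation}
Integrating Cartan's identity $t\frac d{dt}\rho_t^*\omega=(d\iota+\iota d)\rho_t^*\omega$ gives the Poincar\'e lemma: for $C^1$ forms of positive degree,
\begin{equation}\label{poincare}
dh\omega+hd\omega=\omega.
\end{equation}

\begin{lemma}\label{volterra}
Let $\beta$ be a square matrix of $C^s$ one-forms on $S$, and let $T_\beta\,\omega:=h(\beta\wedge\omega)$ act on columns of $C^s$ forms of degree $n$. Then $1-T_\beta$ is invertible, and its inverse depends smoothly on $\beta$.
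\end{lemma}

\begin{proof}
Let $0<u\le1$. Using $\rho_u^*\rho_t^*=\rho_{ut}^*$, and then (\ref{scale}) for $\beta$, we get
\[
\|\rho_u^*T_\beta\,\omega\|
=\Big\|\int_0^u\iota\big(\rho_t^*\beta\wedge\rho_t^*\omega\big)\frac{dt}t\Big\|
\le K\int_0^u\|\rho_t^*\omega\|\,dt,
\]
where $K$ is a constant multiple of $\|\beta\|$. By induction, $\|\rho_u^*T_\beta^k\omega\|\le\frac{(Ku)^k}{k!}\|\omega\|$. Taking $u=1$, we see that $\sum_k T_\beta^k$ converges in operator norm, and its sum is the inverse of $1-T_\beta$. It is smooth in $\beta$ because $\beta\mapsto T_\beta$ is bounded linear, and inversion in a Banach algebra is smooth.
\end{proof}

\section{The Kuranishi map}

We shall apply the Kuranishi map to two different systems of polynomials, so we define it without reference to $L$.

\begin{definition}
A system $P$ consists of graded commuting variables $\xi^a$ of positive degree, finitely many in each degree, and of homogeneous polynomials $P^a(\xi)$ of degree $|\xi^a|+1$. Let $V_P^s(S)$ be the space of tuples $A=(A^a)$ of $C^s$ forms on $S$ of degrees $|\xi^a|$. The Kuranishi map of $P$ is
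\[
\kappa_P:V_P^s(S)\to V^s_P(S),\qquad \kappa_P(A):=A-hP(A).
\]
\end{definition}

Forms of degree greater than $m$ vanish, so only finitely many variables play a role. Thus $V_P^s(S)$ is a Banach space, and $\kappa_P$ is a continuous polynomial map, hence smooth.

\begin{proposition}\label{diffeo}
For every system $P$ and every $s\ge0$, the map $\kappa_P$ is a diffeomorphism of $V_P^s(S)$.
\end{proposition}

\begin{proof}
Given $B$, the equation $\kappa_P(B+U)=B$ says that $U=hP(B+U)$. We claim that it has the same solutions as
\begin{equation}\label{key}
U=h\big(P(B+U)-P(U)\big).
\end{equation}
Indeed, either equation puts $U$ in the image of $h$, so that $\iota U=0$ by (\ref{side}). Since $\iota$ is a derivation, it follows that $\iota P(U)=0$. Therefore $hP(U)=0$, again by (\ref{side}).

Let $U_n$ be the column formed by the $n$-form components of $U$, and expand a component of $P(B+U)-P(U)$ of degree $n+1$ into monomials. Every monomial has at least one factor from $B$, and all factors have positive degree. So a monomial either involves only $B,U_1,\ldots,U_{n-1}$, or is a multiple of the product of a one-form component of $B$ with an entry of $U_n$. Equation (\ref{key}) therefore has the shape
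\[
U_n=h(\beta_n\wedge U_n)+hR_n(B,U_1,\ldots,U_{n-1}),\qquad n=1,\ldots,m,
\]
where $\beta_n$ is a matrix of one-forms that is linear in $B$, and $R_n$ is a polynomial. By Lemma \ref{volterra}, these equations have exactly one solution, given recursively by
\[
U_n=(1-T_{\beta_n})^{-1}\,hR_n(B,U_1,\ldots,U_{n-1}),
\]
and this solution is a smooth function of $B$.
\end{proof}

\begin{proposition}\label{flat}
Let $Q$ be the system of an $L_\infty$-algebra, and let $A\in V_Q^1(S)$. Then $dA=Q(A)$ if and only if $d\kappa_Q(A)=0$.
\end{proposition}

\begin{proof}
Let $F:=dA-Q(A)$, which is a tuple of continuous forms. The chain rule and (\ref{QQ}) give
\[
d\big(Q(A)\big)=\sum_b dA^b\wedge(\partial_bQ)(A)=\sum_b F^b\wedge(\partial_bQ)(A).
\]
Applying (\ref{poincare}) to $Q(A)$, we obtain
\begin{equation}\label{bianchi}
d\kappa_Q(A)=F+h\Big(\sum_b F^b\wedge(\partial_bQ)(A)\Big).
\end{equation}
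Now adjoin variables $\eta^a$ of degree $|\xi^a|+1$, and consider the system
\[
P(\xi,\eta):=\Big(Q(\xi),\,-\sum_b\eta^b\,\partial_bQ(\xi)\Big).
\]
By (\ref{bianchi}), we have
\[
\kappa_P(A,F)=\big(\kappa_Q(A),\,d\kappa_Q(A)\big),\qquad\text{while}\qquad
\kappa_P(A,0)=\big(\kappa_Q(A),\,0\big).
\]
The map $\kappa_P$ is injective on $V^0_P(S)$ by Proposition \ref{diffeo}. Hence $F=0$ if and only if $d\kappa_Q(A)=0$.
\end{proof}

\begin{example}\rm
For a Lie algebra $\g$ we have $Q(A)=\frac12[A,A]$, and (\ref{key}) is the single linear equation $U=h\big(\frac12[B,B]+[B,U]\big)$. So the flat $\g$-connections on a simplex are given by the everywhere convergent series
\[
A=B+\frac12\sum_{k\ge1}(h\circ\ad_B)^kB,
\]
where $B$ runs over the closed $\g$-valued one-forms.
\end{example}

\section{The Kan condition}

Let $L$ be an $L_\infty$-algebra with system $Q$, and put
\[
\MC(S;L):=\{A\in V^r_Q(S)\,|\,dA=Q(A)\},\qquad
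Z(S;L):=\{B\in V^r_Q(S)\,|\,dB=0\}.
\]
The second of these is a closed linear subspace, since $d$ is bounded from $C^r$ forms to $C^{r-1}$ forms.

For $A\in\MC(S;L)$, the forms $dA=Q(A)$ are automatically $C^r$, and they depend smoothly on $A$ in the $C^r$ norm. So the condition on differentials in the definition of $\Omega^*$ changes neither the set of solutions nor the smooth maps into it (compare \cite[Section 4]{SS20}). A map out of $\Lambda[m,j]$ being a compatible family of maps out of its facets, we have equalities of sheaves
\begin{equation}\label{ident}
\big(\intinf L\big)_m=\MC(\Delta;L),\qquad
Hom\big(\Lambda[m,j],\intinf L\big)=\MC(\Lambda;L).
\end{equation}

\begin{theorem}\label{linear}
For every $L_\infty$-algebra $L$, the object $\intinf L$ is a simplicial manifold, and each $(\intinf L)_m$ is diffeomorphic to a Banach space.

If $f:L\to L'$ is a surjective strict morphism, then each of the maps (\ref{horn}) for $\intinf L\to\intinf L'$ is diffeomorphic to a bounded linear map of Banach spaces that has a bounded linear section. In particular, $\intinf L\to\intinf L'$ is a Kan fibration.
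\end{theorem}

\begin{proof}
By Propositions \ref{diffeo} and \ref{flat}, the map $\kappa_Q$ is a diffeomorphism of $V_Q^r(S)$ that carries $\MC(S;L)$ onto $Z(S;L)$. So $(\intinf L)_m$ is a manifold diffeomorphic to $Z(\Delta;L)$ for $m\ge1$. For $m=0$ it is a point. The faces and degeneracies are restrictions of bounded linear maps, and are therefore smooth.

Under (\ref{ident}), the map (\ref{horn}) becomes
\begin{equation}\label{nonlin}
\MC(\Delta;L)\longrightarrow\MC(\Lambda;L)\times_{\MC(\Lambda;L')}\MC(\Delta;L'),\qquad A\mapsto(A|_\Lambda,\,fA).
\end{equation}
The Kuranishi maps commute with restriction to $\Lambda$, because $h$ does. They also satisfy $f\kappa_Q=\kappa_{Q'}f$, because $fQ(A)=Q'(fA)$ and $h$ is linear. Applying them to the four spaces in (\ref{nonlin}) thus identifies that map with
\begin{equation}\label{lin}
Z(\Delta;L)\longrightarrow Z(\Lambda;L)\times_{Z(\Lambda;L')}Z(\Delta;L'),\qquad B\mapsto(B|_\Lambda,\,fB).
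\end{equation}
The target of (\ref{lin}) is a closed linear subspace of $Z(\Lambda;L)\oplus Z(\Delta;L')$, and the map is bounded linear. It has a bounded linear section by Lemma \ref{section} below. It is therefore isomorphic to the projection of a direct sum of Banach spaces onto one summand, which is a surjective submersion.
\end{proof}

\begin{lemma}\label{section}
The map (\ref{lin}) has a bounded linear section.
\end{lemma}

\begin{proof}
For a non-empty subset $I\subset\{1,\ldots,m\}$, let $p_I:\Delta\to\Lambda$ be the projection onto a face that sets the coordinates $x_i$, $i\in I$, to zero. Given a form $\omega$ on $\Lambda$, let
\begin{equation}\label{ext}
e\omega:=\sum_{I\ne\emptyset}(-1)^{|I|-1}p_I^*\omega.
\end{equation}
The operator $e$ is bounded on $C^r$ forms and commutes with $d$. On the facet $x_i=0$, the terms indexed by $I$ and $I\cup\{i\}$ cancel for each non-empty $I$ not containing $i$. Only the term indexed by $\{i\}$ is left, and so $(e\omega)|_\Lambda=\omega$.

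Choose a degree preserving linear map $\sigma:L'\to L$ with $f\sigma=1$. Given a pair $(B,B')$ in the target of (\ref{lin}), so that $fB=B'|_\Lambda$, we let
\[
\bar B:=eB+\sigma(B'-feB).
\]
This is closed, is a bounded linear function of $(B,B')$, and satisfies $\bar B|_\Lambda=B$ and $f\bar B=B'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Theorem \ref{linear} to the surjective strict morphisms $L\to0$, \ $\tau_{<n+1}L\to\tau_{\le n}L$, and $\tau_{\le n}L\to\tau_{<n}L$.
\end{proof}

We end with two complements, which the proof above does not use.

\begin{remark}\rm
The manifold $(\intinf L)_m$ is a closed split submanifold of the Banach space $W:=\bigoplus_{n\ge1}\Omega^n(\Delta^m)\otimes L_{n-1}$. Indeed, (\ref{poincare}) shows that $\pi:=1-hd$ is a bounded projection of $W$ onto $Z(\Delta;L)$, and $\pi$ agrees with $\kappa_Q$ on the solutions of (\ref{mc}). So $(\intinf L)_m$ is the graph of the smooth map $Z(\Delta;L)\to\ker\pi$ given by $B\mapsto\kappa_Q^{-1}(B)-B$.
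\end{remark}

\begin{remark}\rm
Theorem \ref{linear} also holds for any $L_\infty$-morphism whose linear part is surjective, by the usual strictification argument (compare \cite{RZ20}). Such a morphism is a map of differential graded algebras $C^*(L')\to C^*(L)$ that sends the generators to elements with linearly independent linear parts. Complete these elements to a homogeneous family whose linear parts are a basis of the span of the $\xi^a$. By induction on the degree, this family generates $C^*(L)$, and by counting dimensions it does so freely. In the new variables, the morphism is strict and surjective. The change of variables and its inverse are polynomial, so they induce an isomorphism of simplicial manifolds.
\end{remark}

\end{document}
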